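\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}

\title{Branching representations and the intractability of optimal switching and multistage stochastic programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of simulations needed to solve a stochastic program with $T$ periods when the decisions do not affect the noise. Shapiro and Nemirovski argued that such problems are intractable even at moderate accuracy. We prove this for all randomized algorithms: accuracy $1/4$ requires $2^{T-1}$ simulations for linear programs with bounded data and $O(T^2)$ variables per stage. For optimal switching between $m$ modes we give a branching estimator and a lower bound which together show that the cost is $(\log m)^{T+o(1)}$ for fixed $T$. With only four modes, accuracy $1/T$ still requires $T^{c\log\log T}$ simulations, so that no fully polynomial scheme exists. The proofs encode the root of a marked branching tree in the optimal value and bound from below the progeny that an algorithm must explore. We also show that explicitly given programs with independent right-hand sides are PSPACE-hard to approximate within a constant, which proves a conjecture of Dyer and Stougie in a strong form.
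\end{abstract}

\section{Introduction}

We consider multistage stochastic linear programs: given a Markov chain $(X_t)_{0\le t\le T}$, choose adapted decisions $y_t\in\R^d$ so as to
\begin{equation}\label{eq:lp}
\text{maximize}\quad \E\sum_{t=0}^T r_t(X_t)\cdot y_t\quad\text{subject to}\quad A_t(X_t)y_t+A'_t(X_t)y_{t-1}\le b_t(X_t),
\end{equation}
where $y_{-1}$ is given. The decisions have no influence on the law of $X$, and the problem is convex. Such programs are standard in energy planning, asset--liability management and inventory control. A basic special case is optimal switching (see, \textit{e.g.}, \cite{CL}), in which a plant is moved between $m$ operating modes in response to $X$. Our question is how many simulations of $X$ are needed to solve these problems when $T$ is large.

The classical method replaces $X$ by a sampled scenario tree. At accuracy $\varepsilon$, the known guarantees require a number of scenarios of order $\varepsilon^{-2T}$ or more, see Shapiro~\cite{Sha} and Swamy and Shmoys~\cite{SS}. On the basis of such estimates, Shapiro and Nemirovski~\cite{SN} argued that multistage programs are intractable even at moderate accuracy. To the best of our knowledge, no proof covering all algorithms has been given. The lower bound of Reaiche~\cite{Rea} concerns the scenario tree method only. The $\#$P-hardness of two-stage programs~\cite{DS,HKW} concerns very high accuracy. The exponential lower bound of Kearns \textit{et al.}~\cite{KMN} and the PSPACE-hardness theorem of Dyer and Stougie~\cite{DS} both let the decisions change the law of the noise. Dyer and Stougie conjectured that their theorem holds without this feature.

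Recent results show that scenario trees can be far from optimal. Chen and Goldberg~\cite{CG} solve optimal stopping, a special case of switching, at cost $e^{O(\varepsilon^{-2})}T^{O(1/\varepsilon)}$. This is polynomial in $T$ at fixed accuracy. Multilevel estimators remove $T$ from the exponent of $\varepsilon$ for stopping and for nested expectations~\cite{ZWBG,SW}. Beck \textit{et al.}~\cite{BJKK} obtain a cost polynomial in $1/\varepsilon$ for Bellman equations with a fixed discount factor and a fixed finite action set. We show that, for switching, no such method can be polynomial in the horizon, the number of modes and the inverse accuracy, even if either of the last two is held fixed.

Our constructions resemble the representation of non-linear equations by marked branching processes, in the form given by Agarwal and Claisse~\cite{AC} after Henry-Labord\`ere \textit{et al.}~\cite{HOTTW}. There, the solution at the root is recovered from the leaves of a tree, automatic differentiation weights turn expectations into derivatives, and the method is controlled by the size of the total progeny. We first build a branching estimator. For the lower bounds, we start from a marked tree whose root can be recovered only through a large progeny, and we construct a convex problem whose value is determined by that root.

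Let $N(T,m,\varepsilon)$ be the least expected number of calls to the simulator and the data which suffices to value every switching problem within $\varepsilon$. In the first part of the paper we prove that, for $m\ge128T^2$,
\begin{equation}\label{eq:two-sided}
\frac12\max\left\{2,\left\lfloor\frac{\log(m/2)}{\log(8T\log m)}\right\rfloor\right\}^T\le N(T,m,\tfrac14)\le(C\log m)^T.
\end{equation}
In the second part we fix the number of modes. Four modes suffice to carry an automatic differentiation weight, and we deduce that, for large $T$,
\begin{equation}\label{eq:four}
N(T,4,1/T)\ge T^{c\log\log T}.
\end{equation}
Here $c,C>0$ are absolute constants. As applications, we establish the assertion of Shapiro and Nemirovski and the conjecture of Dyer and Stougie, both at constant accuracy.

Several ingredients come from elsewhere. Our estimator uses the multilevel differences of Heinrich~\cite{Hei} and Giles~\cite{Gil} recursively, as in~\cite{BJKK,SW}. The marks behind~\eqref{eq:two-sided} are an iterated form of Shamir's secret sharing~\cite{Sh79}. The switching costs imitate the sum-check protocol~\cite{LFKN,Sh92,Shen}, and related query bounds for polynomials appear in~\cite{JKRS}. Condon \textit{et al.}~\cite{CFLS} used interactive proofs to show that stochastic problems with discrete decisions are hard to approximate. What makes a \emph{linear} program possible here is that the verifier need only remember one of polynomially many messages. The nesting behind~\eqref{eq:four} is in the spirit of recursive Fourier sampling~\cite{BV}.

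Section~\ref{sec:def} defines the cost model and the marked trees. Section~\ref{sec:many} proves~\eqref{eq:two-sided} and Section~\ref{sec:four} proves~\eqref{eq:four}. The applications to stochastic programs are in Section~\ref{sec:appl}.

\subsection{Notations}
We write $|z|_\infty$ for the maximum norm on $\R^m$, and $\|Z\|:=(\E|Z|_\infty^2)^{1/2}$ for a random vector $Z$. For a prime $q$, $\F_q$ is the field with $q$ elements and $\F_q^*:=\F_q\setminus\{0\}$. The cardinality of a set $I$ is $|I|$. Logarithms without a base are natural.

\section{Problem Definition}\label{sec:def}

\subsection{A Class of Switching Problems}

Let $T\ge1$ and let $(X_t)_{0\le t\le T}$ be a Markov chain with deterministic $X_0$. The state space is arbitrary, so $X_t$ may contain the whole past. We are given $m$ modes, an initial mode $i_{-1}$, rewards $f_t(x,j)$ and switching costs $c_t(x,i,j)$.

\begin{assumption}\label{ass}
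\emph{(i)} The data are measurable, $|f_t|\le1$ and $0\le c_t\le1$.\\
\emph{(ii)} We have $c_t(x,i,i)=0$ and $c_t(x,i,j)\le c_t(x,i,h)+c_t(x,h,j)$ for all modes $h,i,j$.
\end{assumption}

The value of the problem is
\[
v:=\sup\E\sum_{t=0}^T\bigl(f_t(X_t,i_t)-c_t(X_t,i_{t-1},i_t)\bigr),
\]
where the supremum is over adapted sequences of modes. It is the coordinate $i_{-1}$ of $V_0(X_0)$, where the functions $V_t$, with values in $\R^m$, satisfy $V_T(x)=H_T(x,0)$ and
\begin{equation}\label{eq:bellman}
V_t(x)=H_t\bigl(x,\E[V_{t+1}(X_{t+1})\mid X_t=x]\bigr),\qquad
H_t(x,z)_i:=\max_j\{f_t(x,j)-c_t(x,i,j)+z_j\}.
\end{equation}
This is a program of the form~\eqref{eq:lp}, in which $y_t(i,j)$ is the mass moved from $i$ to $j$ at date $t$. Its constraints are deterministic flow constraints.

A \emph{call} submits any pair $(t,x)$. It receives either an independent sample of $X_{t+1}$ given $X_t=x$, or all the data of the problem at $(t,x)$. Other computations are free. Consider the randomized algorithms whose output is within $\varepsilon$ of $v$ with probability at least $3/4$, for every problem satisfying Assumption~\ref{ass}. We define $N(T,m,\varepsilon)$ as the infimum of their worst-case expected number of calls.

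This number is non-decreasing in $m$ and $T$. Indeed, the value is unchanged if we add modes with reward $-1$ or final dates with reward $0$, and give every new switch the cost $1$.

\begin{remark}\label{rem:free}
In our lower bounds, $c_t\in\{0,1\}$, $f_t\in\{-1,0\}$ for $t<T$, and $f_T\in\{-1,0,1\}$. Call a move from $i$ to $j$, possibly with $j=i$, \emph{free} if its cost is $0$ and its reward is non-negative. A free move will always be available after a sequence of free moves. A path containing a move which is not free earns at most $0$, whereas continuing with free moves earns at least $0$. Hence $v$ is the supremum of $\E[f_T(X_T,i_T)]$ over strategies that make only free moves.
\end{remark}

\subsection{Marked Branching Trees}

Fix a finite alphabet $\Sigma$ and a depth $K$. The particles of generation $g\le K$ are the words $k\in\Sigma^g$. The root is $\emptyset$, the offspring of $k$ are the words $k\omega$ with $\omega\in\Sigma$, and the leaves are the particles of generation $K$. Every particle has a random mark $S_k$ in a finite set. The mark $S_\emptyset$ is always uniform on $\{0,1\}$.

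An \emph{exploration} is a deterministic procedure which reads the marks of distinct leaves one at a time, choosing each leaf in the light of earlier answers. It stops after $Q$ readings and returns a guess $\widehat S\in\{0,1\}$. A possible list of answers $(s_1,\dots,s_j)$ determines the leaves $\ell_1,\dots,\ell_j$ that were read. The event that the exploration begins with these answers is therefore
\begin{equation}\label{eq:transcript}
\{S_{\ell_1}=s_1,\dots,S_{\ell_j}=s_j\},
\end{equation}
which involves a fixed set of leaves. We call the tree \emph{$B$-resistant} if every exploration satisfies
\begin{equation}\label{eq:resist}
\P(\widehat S=S_\emptyset)\le\frac12+\frac{\E[Q]}{2B}.
\end{equation}

Consider a family of problems indexed by the realizations of the marks. We say that it is \emph{carried by the tree} if $X_T$ is a leaf and the marks enter only through the terminal reward, which at the leaf $x$ involves only $S_x$. Once drawn, the marks are fixed data of the problem. An optimal strategy may depend on all of them, but an algorithm learns them only through its calls.

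\begin{proposition}\label{prop:transfer}
Let a family of problems be carried by a $B$-resistant tree, and suppose that any correct output determines $S_\emptyset$. An algorithm which is correct with probability at least $3/4$ on every member of the family makes at least $B/2$ calls in expectation on some member.
\end{proposition}

\begin{proof}
Draw the marks at random. The randomness of the algorithm and of the simulator is independent of them. Conditionally on it, the algorithm defines an exploration which reads at most one leaf per call. Averaging~\eqref{eq:resist} gives $3/4\le1/2+\E[Q]/(2B)$.
\end{proof}

\begin{remark}
In stochastic programming it is common to take the rewards as known and the law of the scenarios as unknown. Our lower bounds cover this model too. It suffices to append $S_{X_T}$ to the last state. A scenario sampled conditionally on any history up to a date $t<T$ then reveals the mark of one leaf.
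\end{remark}

\section{Switching Problems with Many Modes}\label{sec:many}

\subsection{A Branching Estimator}

Fix $\theta>2$ and $b\in(2,2^{\theta/2})$, and set $M_h:=\lceil 8e\,b^{2h}\log m\rceil$ for $h\ge0$. A particle at $(t,x)$ with mark $l\in\{-1,0,1,\dots\}$ returns a random vector $\psi_{t,l}(x)$. We put $\psi_{t,-1}:=0$, and $\psi_{T,l}(x):=H_T(x,0)$ for $l\ge0$.

If $t<T$ and $l\ge0$, then for each $0\le j\le l$ the particle draws $M_{l-j}$ independent samples $X^{j,a}$ of $X_{t+1}$ given $X_t=x$. At each sample it places two offspring, with marks $j$ and $j-1$. All offspring evolve independently, and
\begin{equation}\label{eq:estimator}
\psi_{t,l}(x):=H_t\Bigl(x,\ \sum_{j=0}^l\frac1{M_{l-j}}\sum_{a=1}^{M_{l-j}}\bigl(\psi^{j,a}_{t+1,j}-\psi^{j,a}_{t+1,j-1}\bigr)(X^{j,a})\Bigr).
\end{equation}

\begin{theorem}\label{thm:upper}
For every $\theta>2$ there is a constant $C_\theta$ such that, for $T\ge1$, $m\ge3$ and $0<\varepsilon\le1$,
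\[
N(T,m,\varepsilon)\le(C_\theta\log m)^T\varepsilon^{-\theta}.
\]
\end{theorem}

\begin{proof}
(i) Nemirovski's inequality (see~\cite{DGVW}) states that independent centred vectors in $\R^m$, $m\ge3$, satisfy $\|\sum_aZ_a\|^2\le2e\log m\sum_a\|Z_a\|^2$. Since $\|Z-\E Z\|\le2\|Z\|$, the average of $M_h$ independent copies of $Z$ is within $b^{-h}\|Z\|$ of $\E Z$ in the norm $\|\cdot\|$.

Let $\Delta_{t,l}:=\sup_x\|\psi_{t,l}(x)-V_t(x)\|$. The mean of the double sum in~\eqref{eq:estimator} telescopes to $\E[\psi_{t+1,l}(X_{t+1})\mid X_t=x]$. Moreover, $H_t(x,\cdot)$ is $1$-Lipschitz for the maximum norm. Hence
\[
\Delta_{t,l}\le\Delta_{t+1,l}+\sum_{j=0}^lb^{-(l-j)}(\Delta_{t+1,j}+\Delta_{t+1,j-1}).
\]
We have $\Delta_{t,-1}\le T+1$, and $\Delta_{T,l}=0$ for $l\ge0$. Backward induction gives
\[
\Delta_{t,l}\le(T+1)L^{T-t}2^{-l},\qquad L:=1+\frac3{1-2/b}.
\]

(ii) The number $\Gamma_{t,l}$ of calls made by a particle and its progeny satisfies $\Gamma_{t,-1}=0$, $\Gamma_{T,l}\le1$ and
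\[
\Gamma_{t,l}\le1+\sum_{j=0}^lM_{l-j}(1+\Gamma_{t+1,j}+\Gamma_{t+1,j-1}).
\]
Therefore $\Gamma_{t,l}\le G^{T-t}2^{\theta l}$, where $G:=1+3\sum_{h\ge0}M_h2^{-\theta h}$. Since $b^2<2^\theta$, $G$ is at most a constant times $\log m$.

Take the least $l\ge0$ with $(T+1)L^T2^{-l}\le\varepsilon/2$. By Chebyshev's inequality, the error is at most $\varepsilon$ with probability at least $3/4$. As $2^l\le4(T+1)L^T/\varepsilon$, the result follows.
\end{proof}

Thus the factor $\varepsilon^{-2T}$ of scenario trees can be avoided for switching problems. We show next that the exponential growth in $T$ cannot.

\subsection{Lower Bound}\label{sec:poly}

Let $q$ be a prime and $1\le D\le q-2$. We take $\Sigma=\F_q^*$ and $K=T$, with marks in $\F_q$. Every particle $k$ other than a leaf draws a polynomial $P_k$ over $\F_q$ of degree at most $D$. Its constant coefficient is $S_k$, and its other $D$ coefficients are fresh independent uniform variables. The marks of the offspring are its values:
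\[
P_k(0)=S_k,\qquad S_{k\xi}:=P_k(\xi),\quad\xi\in\F_q^*.
\]

Let $X_t:=(\xi_1,\dots,\xi_t)$, where the $\xi_t$ are independent and uniform on $\F_q^*$, and put $\xi_0:=1$. A mode is a pair $(p,\iota)$, where $p$ is a polynomial of degree at most $D$ and $\iota$ is an integer modulo $2$. There are $2q^{D+1}$ modes, and the initial one is $(0,1)$. The data at date $t$ are as follows.
\begin{itemize}
\item The switch from $(p,t-1)$ to $(p',t)$ costs $0$ if $p'(0)=p(\xi_t)$. Every other switch between distinct modes costs $1$.
\item The modes $(p,t-1)$ have reward $-1$. The modes $(p,t)$ have reward $0$ if $t<T$, and $\ind\{p(0)=S_{X_T}\}$ if $t=T$.
\end{itemize}
At each date the relation ``the cost is zero'' is transitive, so Assumption~\ref{ass} holds. The family is carried by the tree.

\begin{proposition}\label{prop:gap}
If $S_\emptyset=0$, then $v=1$. If $S_\emptyset=1$, then $v\le1-\bigl(1-\frac D{q-1}\bigr)^T$.
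\end{proposition}

\begin{proof}
By Remark~\ref{rem:free}, we maximize the probability that $p_T(0)=S_{X_T}$ over adapted polynomials such that $p_0(0)=0$ and $p_t(0)=p_{t-1}(\xi_t)$. If $S_\emptyset=0$, take $p_t=P_{X_t}$ for $t<T$ and let $p_T$ be the constant $S_{X_T}$.

If $S_\emptyset=1$, then $p_0(0)\ne S_{X_0}$. Whenever $p_t(0)\neq S_{X_t}$, the polynomials $p_t$ and $P_{X_t}$ are distinct, so they agree at no more than $D$ points. Then $p_{t+1}(0)\ne S_{X_{t+1}}$ with conditional probability at least $1-D/(q-1)$.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:lower}
If $2\varepsilon<\bigl(1-\frac D{q-1}\bigr)^T$, then
\[
N(T,2q^{D+1},\varepsilon)\ge\tfrac12(D+1)^T.
\]
In particular, \eqref{eq:two-sided} holds for $m\ge128T^2$.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions~\ref{prop:transfer} and~\ref{prop:gap} and Lemma~\ref{lem:poly} below. Given $D\ge1$, choose a prime $q\in(4DT,8DT]$. Then $(1-\frac D{q-1})^T\ge\frac34$, so $\varepsilon=1/4$ is allowed.

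The choice $D=1$ needs at most $128T^2$ modes. If the integer part in~\eqref{eq:two-sided} exceeds $2$, take it as $D+1$. Then $q\le8T\log m$, and so $2q^{D+1}\le m$. The upper bound in~\eqref{eq:two-sided} is Theorem~\ref{thm:upper}.
\end{proof}

\begin{lemma}\label{lem:poly}
The tree above is $(D+1)^T$-resistant.
\end{lemma}

\begin{proof}
Let $k$ belong to generation $T-h$, and let $\Lambda$ be a set of fewer than $(D+1)^h$ leaves descending from $k$. We claim that the law of $(S_\ell)_{\ell\in\Lambda}$ given $S_k=s$ does not depend on $s$. For $h=0$ the set $\Lambda$ is empty.

For $h\ge1$, call an offspring of $k$ heavy if at least $(D+1)^{h-1}$ elements of $\Lambda$ descend from it. There are at most $D$ heavy offspring. Given the marks of all the offspring, their subtrees are independent. By induction, the conditional law of $(S_\ell)_{\ell\in\Lambda}$ involves only the marks of the heavy ones. These are values of $P_k$ at no more than $D$ distinct non-zero points. By interpolation, they are independent and uniform whatever $P_k(0)$ is. This proves the claim.

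Put $B:=(D+1)^T$. By~\eqref{eq:transcript}, any complete list of fewer than $B$ answers has the same probability under both values of $S_\emptyset$. Hence
\[
\P(\widehat S=S_\emptyset)\le\tfrac12\P(Q<B)+\P(Q\ge B)\le\frac12+\frac{\E[Q]}{2B}.\qedhere
\]
\end{proof}

\begin{remark}
Keep any $D+1$ offspring of the root, any $D+1$ offspring of each of these, and so on. Then $S_\emptyset$ is the sum, over the remaining leaves, of the mark of the leaf times the product of the Lagrange weights along its ancestral line. This is a branching representation with $(D+1)^T$ leaves. The proof shows that a smaller set of leaves gives no information about the root.
\end{remark}

\section{Switching Problems with Four Modes}\label{sec:four}

For a fixed number of modes, Theorem~\ref{thm:lower} gives only a fixed power of $1/\varepsilon$. To go further, we need each particle to require more and more offspring, while the gap between the two possible values shrinks by a constant factor per generation. We achieve this by hiding the time at which a particle passes on its mark.

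\subsection{Probabilistic Representation}

Fix $n\ge3$ and $K\ge1$. A \emph{letter} is a triple of bits. The alphabet $\Sigma$ is the set of \emph{blocks} $\omega=(\omega_1,\dots,\omega_{n+1})$ of $n+1$ letters, and we write $\omega_s=(\gamma_s,\alpha^0_s,\alpha^1_s)$.

Every particle $k$ other than a leaf draws an index $\sigma_k$, uniform on $\{1,\dots,n\}$. It also draws a uniform bit $\kappa_k(w)$ for every word $w$ of fewer than $n$ letters. All these variables and $S_\emptyset$ are independent. The marks are the bits
\begin{equation}\label{eq:marks}
S_{k\omega}:=\kappa_k(\omega_1,\dots,\omega_{\sigma_k-1})+\gamma_{\sigma_k}+\alpha^{S_k}_{\sigma_k}\pmod2.
\end{equation}
Thus the mark of the parent selects which of the two bits $\alpha^0_{\sigma_k}$, $\alpha^1_{\sigma_k}$ enters the mark of the offspring.

The chain $X$ reveals $K$ independent uniform blocks and remembers all the bits revealed. Each letter takes two dates and each block ends with a closing date, so that $T=K(2n+3)$. The four modes are $\mathsf W$ (waiting), $\mathsf A$ (armed), $\mathsf H$ (holding) and $\mathsf O$ (out), and the initial mode is $\mathsf W$. Staying in a mode and switching to $\mathsf O$ always cost $0$. At the dates $1,\dots,T$ we have in addition:
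\begin{center}
\small
\begin{tabular}{llll}
\toprule
Date & Revealed & Further switch of cost $0$ & Modes with reward $-1$\\
\midrule
first date of letter $s$ & $\gamma_s$ & $\mathsf W\to\mathsf A$ & none\\
second date of letter $s$ & $\alpha^0_s,\alpha^1_s$ & $\mathsf A\to\mathsf H$, if $\alpha^1_s=1$ & $\mathsf A$, and $\mathsf W$ if $s=n+1$\\
closing date & nothing & $\mathsf H\to\mathsf W$ & $\mathsf H$\\
\bottomrule
\end{tabular}
\end{center}
All other switches cost $1$. All other rewards are $0$, except that $f_T(X_T,\mathsf W):=S_{X_T}$. The zero-cost relation is again transitive, so Assumption~\ref{ass} holds. The family is carried by the tree.

The main result of this section is the following.

\begin{theorem}\label{thm:four}
If $T\ge K(2n+3)$ and $2\varepsilon<8^{-K}$, then
\[
N(T,4,\varepsilon)\ge\tfrac12(\log_3n)^K.
\]
In particular, \eqref{eq:four} holds. Moreover, there is no bound $N(T,4,\varepsilon)\le e^{o(T)}\varepsilon^{-a}$, uniform in $\varepsilon\in(0,1]$, for any constant $a>0$.
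\end{theorem}

\begin{proof}
Proposition~\ref{prop:value} below shows that $v$ equals a known constant plus $8^{-K}S_\emptyset$. Proposition~\ref{prop:progeny} shows that the tree is $(\log_3n)^K$-resistant. The first assertion then follows from Proposition~\ref{prop:transfer}.

For $\varepsilon=1/T$ and large $T$, take $K=\lfloor\log_8(T/3)\rfloor$ and $n=\lfloor(T/K-3)/2\rfloor$. This gives
\[
\log N(T,4,1/T)\ge\Bigl(\frac1{\log8}-o(1)\Bigr)\log T\,\log\log T.
\]

For the last assertion, fix $n$ with $\log_3n\ge2\cdot8^a$. For $T=K(2n+3)$ and $\varepsilon=8^{-K}/3$ we get $N(T,4,\varepsilon)\ge\frac12\,3^{-a}\,2^{T/(2n+3)}\varepsilon^{-a}$, and $K$ is arbitrary.
\end{proof}

So the exponential factor in Theorem~\ref{thm:upper} is necessary already for $m=4$, whatever power of $1/\varepsilon$ is allowed.

\subsection{Automatic Differentiation Formula}

In this subsection the variables $S_k$, $\sigma_k$ and $\kappa_k$ are fixed, and expectations refer to a uniform block $\omega$. Let $\cG_s$ be generated by $\omega_1,\dots,\omega_{s-1},\gamma_s$, and introduce the weight $\cW_s:=2\alpha^1_s-1$. For any function $Y$ of the block,
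\[
\E[\cW_sY\mid\cG_s]=\tfrac12\bigl(\E[Y\mid\cG_s,\alpha_s^1=1]-\E[Y\mid\cG_s,\alpha_s^1=0]\bigr).
\]
This is the discrete counterpart of the weights used in~\cite{AC,HOTTW}. The four modes let the controller apply it once per block, at a time of the controller's choice.

\begin{proposition}\label{prop:value}
We have $v=\beta_K+8^{-K}S_\emptyset$, where $\beta_0:=0$ and $\beta_j:=\frac12\beta_{j-1}+\frac148^{-(j-1)}$.
\end{proposition}

\begin{proof}
We consider free moves only, as Remark~\ref{rem:free} allows. Let $u(k)$ be the largest expected terminal reward from mode $\mathsf W$ once the blocks of $k$ are complete. Then $v=u(\emptyset)$, and $u(k)=S_k$ at the leaves.

Mode $\mathsf O$ earns $0$ and cannot be left. Since $u\ge0$, it is never useful to enter it voluntarily. To be in $\mathsf W$ at the end of the next block, the controller must pass to $\mathsf A$ at exactly one letter $\tau\le n+1$, and must then observe $\alpha^1_\tau=1$. Here $\tau$ is a stopping time for $(\cG_s)$. Therefore
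\begin{equation}\label{eq:gradient}
u(k)=\sup_\tau\E[\alpha^1_\tau\,u(k\omega)]=\tfrac12\E[u(k\omega)]+\tfrac12\sup_\tau\E[\cW_\tau\,u(k\omega)].
\end{equation}

Let $\zeta:=\kappa_k(\omega_1,\dots,\omega_{\sigma_k-1})+\gamma_{\sigma_k}\bmod2$. This is a uniform bit, measurable with respect to $\cG_{\sigma_k}$. We claim that
\begin{equation}\label{eq:weight}
\E[\cW_sS_{k\omega}\mid\cG_s]=\tfrac12(-1)^\zeta S_k\,\ind\{s=\sigma_k\}.
\end{equation}
If $s<\sigma_k$, then $S_{k\omega}$ is uniform given $\omega_1,\dots,\omega_s$. If $s>\sigma_k$, it is $\cG_s$-measurable. If $s=\sigma_k$ and $S_k=0$, it is independent of $\alpha^1_s$ given $\cG_s$. In these three cases the left-hand side vanishes. In the remaining case $S_{k\omega}=\zeta+\alpha^1_s\bmod2$, which gives~\eqref{eq:weight}.

It follows that $\sup_\tau\E[\cW_\tau S_{k\omega}]=S_k/4$. The supremum is attained by taking $\tau=\sigma_k$ if $\zeta=0$, and $\tau=n+1$ otherwise. Also $\E[\cW_\tau]=0$ and $\E[S_{k\omega}]=1/2$. Hence, if $u(k\omega)=\beta_{j-1}+8^{-(j-1)}S_{k\omega}$ for all $\omega$, then~\eqref{eq:gradient} gives $u(k)=\beta_j+8^{-j}S_k$. We conclude by induction from the leaves.
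\end{proof}

\subsection{Size of the Progeny}

We now take the marks to be random again. To learn about $S_k$, one must know the marks of two offspring which first differ at the letter $\sigma_k$. Locating that letter is a search by comparisons. We make this precise as follows.

For distinct blocks, let $\omega\wedge\omega'$ be the index of the first letter at which they differ. Fix a set $\Lambda$ of leaves and a value of $\sigma=(\sigma_k)_k$. We define the \emph{open} particles from the leaves upwards:
\begin{itemize}
\item a leaf is open if it belongs to $\Lambda$;
\item any other particle $k$ is open if it has two open offspring $k\omega$, $k\omega'$ with $\omega\wedge\omega'=\sigma_k$.
\end{itemize}
The \emph{pattern} $\Pi(\Lambda,\sigma)$ lists the open particles. For every $k$ and every pair of open offspring $k\omega$, $k\omega'$, it also records whether $\sigma_k$ is less than, equal to, or greater than $\omega\wedge\omega'$.

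\begin{lemma}\label{lem:pattern}
For fixed $\Lambda$, the conditional law of $(S_\ell)_{\ell\in\Lambda}$ given $(\sigma,S_\emptyset)$ depends on $\sigma$ only through $\Pi(\Lambda,\sigma)$. If the root is not open, it does not depend on $S_\emptyset$.
\end{lemma}

\begin{proof}
We prove the same statement for every particle $k$, with $S_k$ in place of $S_\emptyset$ and with the leaves of $\Lambda$ that descend from $k$. It is clear when $k$ is a leaf.

Suppose that it holds for the offspring of $k$. Given $\sigma$ and their marks, their subtrees are independent. The conditional law of the leaf marks then depends only on the pattern and on the marks of the \emph{open} offspring. It remains to examine the joint law of these marks given $(\sigma,S_k)$.

If $k$ is open, the pattern determines $\sigma_k$. By~\eqref{eq:marks}, the law in question depends only on $\sigma_k$ and $S_k$.

If $k$ is not open, group its open offspring by their first $\sigma_k$ letters. Two of them are in the same group exactly when $\omega\wedge\omega'>\sigma_k$, so the pattern determines the groups. By~\eqref{eq:marks}, the mark is constant on each group. No two open offspring first differ at $\sigma_k$, so different groups already differ within their first $\sigma_k-1$ letters. They therefore use different bits $\kappa_k(\cdot)$. The marks of the groups are thus independent uniform bits, whatever $S_k$ is.
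\end{proof}

\begin{proposition}\label{prop:progeny}
The tree defined by~\eqref{eq:marks} is $(\log_3n)^K$-resistant.
\end{proposition}

\begin{proof}
Fix an exploration. After each reading, let an observer know the answers so far and the pattern of the set $\Lambda$ of leaves read so far. The open particles can only increase with $\Lambda$, and the current pattern determines the earlier ones.

(i) The comparisons in a pattern confine each $\sigma_k$ to an interval $I_k\subset\{1,\dots,n\}$. Conversely, induction from the leaves shows that every element of $\prod_kI_k$ produces this same pattern. By~\eqref{eq:transcript} and Lemma~\ref{lem:pattern}, the probability of the observed answers given $\sigma$ is constant on this product. By Bayes' formula, the observer's conditional law of $\sigma$ is uniform on $\prod_kI_k$.

(ii) The next leaf is determined by the answers so far. Before disclosing its mark, we update the pattern one generation at a time, moving up from this leaf.

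Suppose that $k\omega$ has just become open. If it has no open sibling, no comparison is needed. Otherwise, choose an open sibling $k\omega'$ which maximizes $\omega\wedge\omega'$. If another open sibling satisfies $\omega\wedge\omega''<\omega\wedge\omega'$, then $\omega\wedge\omega''=\omega'\wedge\omega''$, and this index has already been compared with $\sigma_k$. So each newly open particle causes at most one new comparison. It concerns the index of the parent, and its threshold is known to the observer in advance.

Such a comparison splits $I_k$ into at most three intervals, of relative sizes $\rho_1,\rho_2,\rho_3$, and selects the $i$th with conditional probability $\rho_i$. The conditional law of $\sigma$ stays uniform on the new product. The conditional mean increase of $\log(n/|I_k|)$ is
\[
\sum_i\rho_i\log(1/\rho_i)\le\log3.
\]

(iii) Let $O_g$ be the number of open particles of generation $g$ when the exploration stops. Initially all the intervals have size $n$, and an open particle of generation $g<K$ has $|I_k|=1$. The tree is finite, so the number of comparisons is bounded, and we may sum the estimate of Step~(ii). With the final intervals, we obtain
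\[
\E[O_g]\log n\le\E\sum_{k\in\Sigma^g}\log\frac n{|I_k|}\le\E[O_{g+1}]\log3.
\]
The mean number of open particles thus grows by a factor of at least $\log_3n$ per generation. Since $O_K=Q$, we get $\P(O_0=1)\le\E[Q]/(\log_3n)^K$.

(iv) Consider a complete list of answers and a value of $\sigma$ for which the root is not open. By Lemma~\ref{lem:pattern} and the independence of $\sigma$ and $S_\emptyset$, this pair has the same probability under both values of $S_\emptyset$. Hence
\[
\P(\widehat S=S_\emptyset)\le\tfrac12\P(O_0=0)+\P(O_0=1)\le\frac12+\frac{\E[Q]}{2(\log_3n)^K}.\qedhere
\]
\end{proof}

\section{Applications to Multistage Stochastic Programs}\label{sec:appl}

Theorems~\ref{thm:lower} and~\ref{thm:four} already concern programs of the form~\eqref{eq:lp}. In particular, there is no fully polynomial scheme for programs with $16$ variables per stage and deterministic constraints. We now give two further consequences. A program has \emph{relatively complete recourse} if every feasible sequence of decisions can be continued, whatever the next state is.

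\subsection{Sample Complexity}

\begin{theorem}\label{thm:sp}
Consider algorithms which estimate the optimal value within $1/4$ with probability at least $3/4$, on programs with relatively complete recourse and total reward in $[0,1]$.\\
\emph{(i)} For linear programs with coefficients in $\{0,\pm1\}$ and at most $64T^2$ variables per stage, all in $[0,1]$, they need at least $2^{T-1}$ calls in expectation in the worst case.\\
\emph{(ii)} If the decisions may also be confined to a fixed, known convex subset of $[0,1]^d$, where $d\ge64T^2$, they need at least $\frac12\bigl(\sqrt d/(8T)\bigr)^T$ calls.\\
Both bounds also hold for finding a $1/4$-optimal first-stage decision.
\end{theorem}

\begin{proof}
We use the tree and the chain of Section~\ref{sec:poly}, with $q-1\ge4DT$. Let $\mathcal C\subset[0,1]^{q^2}$ be the convex hull of the vectors $(\ind\{p(\xi)=a\})_{\xi,a\in\F_q}$, where $p$ has degree at most $D$. The program is to maximize $\E[y_T(0,S_{X_T})]$ subject to
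\[
y_t\in\mathcal C,\qquad y_0(0,0)=1,\qquad y_t(0,\cdot)=y_{t-1}(\xi_t,\cdot)\quad(1\le t\le T).
\]
Mixtures of constant polynomials show that the recourse is relatively complete. If $S_\emptyset=0$, the strategy of Proposition~\ref{prop:gap} earns $1$.

For any feasible strategy, write $y_t$ as a mixture of polynomials. Those with $p(0)\ne S_{X_t}$ have total weight $\mu_t:=1-y_t(0,S_{X_t})$, and each agrees with $P_{X_t}$ at no more than $D$ points. Thus $\E[\mu_{t+1}\mid X_t]\ge(1-\frac D{q-1})\mu_t$, and the strategy earns at most $1-\frac34\mu_0$. If $S_\emptyset=1$, then $\mu_0=1$ and the value is at most $1/4$. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:poly} give the lower bound $\frac12(D+1)^T$.

For first-stage decisions, delete the constraint $y_0(0,0)=1$. The value is then always $1$, and a $1/4$-optimal $y_0$ has $\mu_0\le1/3$. So $y_0(0,\cdot)$ gives weight at least $2/3$ to $S_\emptyset$, and thereby identifies it.

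For~(i), take $D=1$ and a prime $q\in(4T,8T]$, and use the weights of the $q^2$ polynomials as variables. For~(ii), take a prime $q\in(\sqrt d/2,\sqrt d]$ and $D=\lfloor(q-1)/(4T)\rfloor$. Then $D\ge1$ and $D+1\ge q/(4T)$.
\end{proof}

For $d\ge(8T)^4$, the bound in~(ii) is at least $\frac12d^{T/4}$. For general convex programs, the power of the dimension in the sample size must therefore grow linearly with the number of stages.

\subsection{Computational Complexity}

So far the terminal reward was hidden. If the marks instead solve an explicit polynomial recursion, the same encoding gives hardness for programs written out in full.

\begin{theorem}\label{thm:pspace}
It is PSPACE-hard to distinguish between the value $1$ and a value of at most $1/4$ for multistage stochastic linear programs with the following properties. The objective and the constraint matrices are deterministic, with entries in $\{0,\pm1\}$. The right-hand sides are independent across stages, and each is uniform on an explicit list of vectors with entries in $\{0,\pm1\}$. The variables and the total reward lie in $[0,1]$, and the recourse is relatively complete.
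\end{theorem}

\begin{proof}
(i) We recall the arithmetization of Shen~\cite{Shen}. Take a closed quantified Boolean formula in prenex conjunctive normal form, with variables $z_1,\dots,z_\nu$. Deciding its truth is PSPACE-hard. We may assume that each variable occurs at most three times. To arrange this, replace its occurrences by new innermost existential variables, and tie these to the original by a cycle of implications.

Let $T:=\nu(\nu+1)$ and choose a prime $q\in(12T,24T]$. Read a negated variable as $1-z_j$, and a clause with literals $\lambda_i$ as $1-\prod_i(1-\lambda_i)$. Let $g_T$ be the product of the clauses, a polynomial over $\F_q$. If $g^0$ and $g^1$ denote the restrictions of a polynomial $g$ to $z_j=0$ and $z_j=1$, put
\[
\forall_jg:=g^0g^1,\qquad\exists_jg:=1-(1-g^0)(1-g^1),\qquad L_jg:=(1-z_j)g^0+z_jg^1.
\]
Starting from $g_T$, apply $L_1,\dots,L_\nu$ and then the innermost remaining quantifier, and repeat until no quantifier remains. This produces $g_{T-1},\dots,g_0$, one polynomial per operator. All have degree at most $3$ in each variable. Since $L_j$ preserves the values on $\{0,1\}^\nu$, the constant $g_0$ is the truth value of the formula.

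(ii) Let $j(t)$ be the variable involved in passing from $g_{t+1}$ to $g_t$. Let $\xi_1,\dots,\xi_T$ be independent and uniform on $\F_q$, and put $\xi_0:=0$. Set $Z_0:=0\in\F_q^\nu$, and obtain $Z_{t+1}$ from $Z_t$ by replacing the coordinate $j(t)$ with $\xi_{t+1}$.

Put $S_t:=g_t(Z_t)$. Let $P_t$ be the univariate polynomial obtained from $g_{t+1}$ by freezing every coordinate except $j(t)$ at its value in $Z_t$. Then
\[
S_t=\Phi_t(Z_t,P_t),\qquad S_{t+1}=P_t(\xi_{t+1}),
\]
where, according to the operator, $\Phi_t(z,p)$ is $p(0)p(1)$, or $1-(1-p(0))(1-p(1))$, or $(1-z_{j(t)})p(0)+z_{j(t)}p(1)$. For polynomials $p,p'$ of degree at most $3$, define
\[
w_t(p,p'):=\ind\{p(\xi_t)=\Phi_t(Z_t,p')\}\quad(t<T),\qquad w_T(p,p'):=\ind\{p(\xi_T)=g_T(Z_T)\}.
\]
For each $t$, these $q^8$ bits are computed from the binary digits of $\xi_1,\dots,\xi_t$ by a Boolean circuit which can be built in polynomial time.

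(iii) Stage $t$ of the program has a variable in $[0,1]$ for each input and each gate of this circuit. Equality constraints copy the old digits from stage $t-1$ and read the digits of $\xi_t$ from the right-hand side. A NOT gate with input $a$ and output $w$ is imposed by $w=1-a$. An AND gate with inputs $a,a'$ is imposed by $w\le a$, $w\le a'$ and $w\ge a+a'-1$. These constraints force every gate to take its Boolean value.

We add flow variables $y_t(p,p')$ subject to
\[
0\le y_t(p,p')\le w_t(p,p'),\qquad\sum_{p'}y_t(p,p')\le\mu_{t-1}(p).
\]
Here $\mu_t(p'):=\sum_py_t(p,p')$, and $\mu_{-1}$ is the unit mass at the constant polynomial $1$. The objective is $\E\sum_p\mu_T(p)$. Zero flow is always feasible, so the program has all the stated properties, and its size is polynomial.

(iv) If the formula is true, the whole mass can follow $P_0,\dots,P_{T-1}$ and pass the last stage. The value is then $1$.

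If the formula is false, let $G_t:=\sum_p\mu_{t-1}(p)\ind\{p(\xi_t)=S_t\}$, so that $G_0=0$. For $t<T$, mass can enter $P_t$ only from polynomials with $p(\xi_t)=S_t$, so $\mu_t(P_t)\le G_t$. Any other polynomial agrees with $P_t$ at $\xi_{t+1}$ with probability at most $3/q$, and the total mass is at most $1$. Hence $\E[G_{t+1}]\le\E[G_t]+3/q$. The objective is at most $\E[G_T]\le3T/q<1/4$.
\end{proof}

\section{Conclusions}

Marked branching trees give both an algorithm and lower bounds for convex decision problems with exogenous noise. At fixed accuracy, the number of simulations is exponential in the horizon once the number of variables may grow polynomially with it. With four modes, it is still not polynomial in the horizon and the inverse accuracy together. All these are worst-case statements, and the hard problems use noise with long memory, or decision variables that store it.

Our bounds do not match in every regime. For $m=128T^2$ and $\varepsilon=1/4$, they are $2^{T-1}$ and $(C\log(2T))^T$. For four modes we have not shown that the rate in~\eqref{eq:four} is optimal, and our construction does not cover fewer modes.

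\begin{thebibliography}{99}
\small
\bibitem{AC} A.~Agarwal and J.~Claisse. Branching diffusion representation of semi-linear elliptic PDEs and estimation using Monte Carlo method. \emph{Stochastic Process. Appl.}, 130, 2020.
\bibitem{BJKK} C.~Beck, A.~Jentzen, K.~Kleinberg and T.~Kruse. Nonlinear Monte Carlo methods with polynomial runtime for Bellman equations of discrete time high-dimensional stochastic optimal control problems. arXiv:2303.03390.
\bibitem{BV} E.~Bernstein and U.~Vazirani. Quantum complexity theory. \emph{SIAM J. Comput.}, 26, 1997.
\bibitem{CL} R.~Carmona and M.~Ludkovski. Pricing asset scheduling flexibility using optimal switching. \emph{Appl. Math. Finance}, 15, 2008.
\bibitem{CG} Y.~Chen and D.~A. Goldberg. Polynomial-time algorithm for optimal stopping with fixed accuracy. \emph{Stochastic Systems}, 2026. doi:10.1287/stsy.2024.0075; arXiv:1807.02227.
\bibitem{CFLS} A.~Condon, J.~Feigenbaum, C.~Lund and P.~Shor. Random debaters and the hardness of approximating stochastic functions. \emph{SIAM J. Comput.}, 26, 1997.
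\bibitem{DGVW} L.~D\"umbgen, S.~van de Geer, M.~Veraar and J.~Wellner. Nemirovski's inequalities revisited. \emph{Amer. Math. Monthly}, 117, 2010.
\bibitem{DS} M.~Dyer and L.~Stougie. Computational complexity of stochastic programming problems. \emph{Math. Program.}, 106, 2006.
\bibitem{Gil} M.~B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.}, 56, 2008.
\bibitem{HKW} G.~A. Hanasusanto, D.~Kuhn and W.~Wiesemann. A comment on ``Computational complexity of stochastic programming problems''. \emph{Math. Program.}, 159, 2016.
\bibitem{Hei} S.~Heinrich. Multilevel Monte Carlo methods. In \emph{Large-Scale Scientific Computing}, Springer, 2001.
\bibitem{HOTTW} P.~Henry-Labord\`ere, N.~Oudjane, X.~Tan, N.~Touzi and X.~Warin. Branching diffusion representation of semilinear PDEs and Monte Carlo approximation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55, 2019.
\bibitem{JKRS} A.~Juma, V.~Kabanets, C.~Rackoff and A.~Shpilka. The black-box query complexity of polynomial summation. \emph{Comput. Complexity}, 18, 2009.
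\bibitem{KMN} M.~Kearns, Y.~Mansour and A.~Y. Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. \emph{Mach. Learn.}, 49, 2002.
\bibitem{LFKN} C.~Lund, L.~Fortnow, H.~Karloff and N.~Nisan. Algebraic methods for interactive proof systems. \emph{J. ACM}, 39, 1992.
\bibitem{Rea} M.~M.~C.~R. Reaiche. A note on sample complexity of multistage stochastic programs. \emph{Oper. Res. Lett.}, 44, 2016.
\bibitem{Sh79} A.~Shamir. How to share a secret. \emph{Comm. ACM}, 22, 1979.
\bibitem{Sh92} A.~Shamir. IP = PSPACE. \emph{J. ACM}, 39, 1992.
\bibitem{Sha} A.~Shapiro. On complexity of multistage stochastic programs. \emph{Oper. Res. Lett.}, 34, 2006.
\bibitem{SN} A.~Shapiro and A.~Nemirovski. On complexity of stochastic programming problems. In \emph{Continuous Optimization}, Springer, 2005.
\bibitem{Shen} A.~Shen. IP = PSPACE: simplified proof. \emph{J. ACM}, 39, 1992.
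\bibitem{SS} C.~Swamy and D.~B. Shmoys. Sampling-based approximation algorithms for multistage stochastic optimization. \emph{SIAM J. Comput.}, 41, 2012.
\bibitem{SW} Y.~Syed and G.~Wang. Optimal randomized multilevel Monte Carlo for repeatedly nested expectations. In \emph{Proc. ICML}, 2023.
\bibitem{ZWBG} Z.~Zhou, G.~Wang, J.~H. Blanchet and P.~W. Glynn. Unbiased optimal stopping via the MUSE. arXiv:2106.02263.
\end{thebibliography}

\end{document}
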